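\documentclass{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{times}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{mains}{Theorem}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{On the Lie ideals and the simplicity of transposed Poisson superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that if the Lie bracket of a transposed Poisson (super) algebra is perfect, then every Lie ideal is an ideal for both multiplications. The proof is a single computation modulo the Lie ideal, made directly from the axioms. It gives at once the theorem of Fern\'andez Ouaridi that a transposed Poisson (super) algebra with non-zero bracket is simple exactly when its Lie (super) algebra is simple. The same computation applies to transposed $\delta$-Poisson algebras and to transposed Poisson $n$-Lie algebras.

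\bigskip

{\it 2020MSC}: 17B63, 17A70, 17A42.
\end{abstract}

\maketitle

\section{Introduction}

Transposed Poisson algebras were defined by Bai, Bai, Guo and Wu \cite{tpa}, and their graded version appears in \cite{FKL}. A transposed Poisson superalgebra is a space $\cP=\cP_0\oplus\cP_1$ which is both an associative supercommutative superalgebra, with product written by concatenation, and a Lie superalgebra, with bracket $\{\cdot,\cdot\}$. The two structures are tied by the transposed Leibniz rule
\begin{equation}\label{leib}
    2a\{x,y\}=\{ax,y\}+(-1)^{|a||x|}\{x,ay\},
\end{equation}
where $|x|$ is the parity of $x$. A transposed Poisson algebra is the case $\cP_1=0$.

The basic fact about the simple members of this class is due to Fern\'andez Ouaridi \cite[Theorems 4 and 20]{fo}. As in that paper, the zero bracket is excluded, since a field with zero bracket would be a trivial exception.

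\begin{mains}
    Let $\cP$ be a transposed Poisson (super) algebra with non-zero bracket. Then $\cP$ is simple if and only if the Lie (super) algebra $(\cP,\{\cdot,\cdot\})$ is simple.
\end{mains}

Combined with the known descriptions of $\frac12$-derivations \cite{FKL,fili98}, this theorem settled the finite-dimensional classification over algebraically closed fields of characteristic zero \cite{fo}. It is also used in the later study \cite{fo26} of simple transposed Poisson algebras.

The proof in \cite{fo} goes through an auxiliary notion, the transposed quasi-ideal, and relies on two identities from \cite[Section 2]{tpa}:
$$\{ax,\{y,z\}\}+\{ay,\{z,x\}\}+\{az,\{x,y\}\}=0,\qquad x\{y,z\}+y\{z,x\}+z\{x,y\}=0.$$
The first one is obtained there by deriving two linear relations between two cyclic sums and eliminating one of the sums. It serves to show that a proper Lie ideal $\cI$ is a transposed quasi-ideal when the bracket is perfect. The second one serves to show that the largest subspace $\cI'$ with $\{\cP,\cI'\}\subset\cI$ is then a proper ideal. For superalgebras, graded forms of the identities and of both steps are needed. The same plan was later followed for transposed $\delta$-Poisson algebras \cite{aks} and transposed Poisson $n$-Lie algebras \cite{mash}, and it was adapted to transposed Novikov-Poisson algebras in \cite{jh}. We know of no proof that follows a different plan.

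\medskip

In this note, we prove the theorem without derived identities, quasi-ideals or the subspace $\cI'$, and for algebras and superalgebras at the same time. No ideal has to be built from $\cI$, because $\cI$ is already one. Namely, the following stronger statement holds (Lemma \ref{key}); to our knowledge, it has not been stated before.

\begin{mains}
    In a transposed Poisson (super) algebra with $\{\cP,\cP\}=\cP$, every Lie ideal is an ideal.
\end{mains}

The idea is as follows. Modulo a Lie ideal containing $u$, moving $a$ out of the bracket $\{au,x\}$ produces a factor $2$. The Jacobi identity turns one bracketing into two, so the factor is also $4$, and the bracket has to vanish. Scalar factors are known to conflict with the Jacobi identity in this way: compare the results of Fern\'andez-Culma \cite[Lemma 3.1 and Theorem 3.2]{fc} on linear maps of a Lie algebra satisfying $tD\{x,y\}=\{Dx,y\}$ with $t\neq0,1$. From \cite{fo} we keep the initial observation that $\{\cP,\cP\}$ is an ideal. No result from the literature is used in the proofs.

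The whole proof is in Section \ref{sec2}. Section \ref{sec3} is a complement that recovers the simplicity theorems of \cite{aks,mash}. The results of \cite{fo} on the Kantor double are independent of the theorem above and are not treated here.

\medskip

Throughout, the base field $\F$ is any field of characteristic different from two. Algebras may have any dimension and need not have a unit. Subspaces of a superalgebra are graded, and the elements appearing in formulas are homogeneous.

\section{On the simple transposed Poisson algebras and superalgebras}\label{sec2}

Let $\cP$ be a transposed Poisson superalgebra. A Lie ideal of $\cP$ is a subspace $\cI$ with $\{\cI,\cP\}\subset\cI$. It is an ideal if, in addition, $\cI\cP\subset\cI$. Both notions are two-sided, by super skew-symmetry and supercommutativity. When the bracket is non-zero, $\cP$ is called simple if its only ideals are $0$ and $\cP$, and $(\cP,\{\cdot,\cdot\})$ is called simple if these are the only Lie ideals. We use the Jacobi superidentity in the form
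\begin{equation}\label{jac}
    \{z,\{x,y\}\}=\{\{z,x\},y\}-\varepsilon\{\{z,y\},x\},\qquad \varepsilon=(-1)^{|x||y|},
\end{equation}
in which the sign does not depend on $z$.

\begin{lemma}\label{key}
    If $\{\cP,\cP\}=\cP$, then every Lie ideal $\cI$ of $\cP$ is an ideal.
\end{lemma}
\begin{proof}
    Write $\equiv$ for congruence modulo $\cI$, and let $u\in\cI$ and $a,x,y\in\cP$. Since $\{u,ax\}\in\cI$, the rule (\ref{leib}) gives
    \begin{equation}\label{two}
        \{au,x\}\equiv 2a\{u,x\}.
    \end{equation}
    Bracketing with $y$ preserves congruences, and (\ref{two}) also applies to $\{u,x\}\in\cI$ in place of $u$. Hence
    \begin{equation}\label{four}
        \{\{au,x\},y\}\equiv 4a\{\{u,x\},y\}.
    \end{equation}
    Using (\ref{jac}), (\ref{four}), (\ref{jac}) and (\ref{two}), in this order, we get
    \begin{equation*}
    \begin{split}
        \{au,\{x,y\}\}&=\{\{au,x\},y\}-\varepsilon\{\{au,y\},x\}\\
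        &\equiv 4a\big(\{\{u,x\},y\}-\varepsilon\{\{u,y\},x\}\big)
        =4a\{u,\{x,y\}\}\equiv 2\{au,\{x,y\}\}.
    \end{split}
    \end{equation*}
    Thus $\{au,\{x,y\}\}\in\cI$. The elements $\{x,y\}$ span $\cP$, so $\{\cP\cI,\cP\}\subset\cI$. As $ux$ and $uy$ lie in $\cP\cI$, the rule (\ref{leib}) now gives
    $$2u\{x,y\}=\{ux,y\}+(-1)^{|u||x|}\{x,uy\}\in\cI.$$
    Therefore $\cI\cP=\cI\{\cP,\cP\}\subset\cI$.
\end{proof}

The simplicity theorem is now immediate.

\begin{theorem}\label{main}
    Let $\cP$ be a transposed Poisson (super) algebra with non-zero bracket. Then $\cP$ is simple if and only if $(\cP,\{\cdot,\cdot\})$ is simple.
\end{theorem}
\begin{proof}
    Suppose that $\cP$ is simple. The non-zero Lie ideal $\{\cP,\cP\}$ is an ideal by (\ref{leib}), so it equals $\cP$. By Lemma \ref{key}, every Lie ideal is an ideal, and hence is $0$ or $\cP$. The converse holds because every ideal is a Lie ideal.
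\end{proof}

\begin{remark}
    The inclusion $\{\cP\cI,\cP\}\subset\cI$, reached in the proof of Lemma \ref{key}, is the conclusion of \cite[Lemmas 3 and 19]{fo}, where it is deduced from the first identity displayed in the introduction after the theorem. The last step of our proof shows that, for a perfect bracket, the transposed quasi-ideals of \cite{fo} are themselves ideals. Note also that the associativity of the product was never used.
\end{remark}

The next example shows that the restriction on the characteristic cannot be dropped.

\begin{remark}
    Over a field $\F$ of characteristic two, let $\cP=\F[t]/(t^2)$ and $\{f,g\}=(fg)'$. This is the two-dimensional Lie algebra with $\{1,t\}=1$, and (\ref{leib}) holds because $\{ax,y\}=(axy)'=\{x,ay\}$. The only non-zero proper ideal of the associative algebra is $\F t$, which is not a Lie ideal, so $\cP$ is simple. However, $\F 1$ is a non-zero proper Lie ideal.
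\end{remark}

\section{On the simple transposed $\delta$-Poisson and transposed Poisson $n$-Lie algebras}\label{sec3}

In this section, algebras are not graded. The argument above needs to know only that the factor in (\ref{leib}) is neither $0$ nor $1$, and it does not depend on the arity of the bracket.

Let $n\geq2$. An $n$-Lie algebra is a space $\cP$ with a skew-symmetric $n$-linear bracket for which all the right multiplications $R\colon z\mapsto\{z,y_2,\dots,y_n\}$ are derivations. By skew-symmetry, this axiom can be written as the following analogue of (\ref{jac}), where the hat marks an omitted argument:
\begin{equation}\label{njac}
    \{z,\{x_1,\dots,x_n\},y_3,\dots,y_n\}=\sum_{i=1}^n(-1)^{i-1}\{\{z,x_i,y_3,\dots,y_n\},x_1,\dots,\widehat{x_i},\dots,x_n\}.
\end{equation}
A Lie ideal is now a subspace invariant under all right multiplications. Ideals and simplicity are then defined as in Section \ref{sec2}.

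\begin{theorem}\label{nary}
    Let $\lambda\in\F$ with $\lambda\neq0,1$. Let $\cP$ be an $n$-Lie algebra with non-zero bracket and with a commutative product such that
    \begin{equation}\label{nleib}
        \lambda\, a\{x_1,\dots,x_n\}=\sum_{i=1}^n\{x_1,\dots,ax_i,\dots,x_n\}.
    \end{equation}
    \begin{enumerate}
        \item If $\{\cP,\dots,\cP\}=\cP$, then every Lie ideal is an ideal.
        \item The algebra $\cP$ is simple if and only if it is simple as an $n$-Lie algebra.
    \end{enumerate}
\end{theorem}
\begin{proof}
    For the first claim, work modulo a Lie ideal $\cI$, and let $u\in\cI$ and $a\in\cP$. For any right multiplications $R,R',R''$, applying (\ref{nleib}) once and twice gives, respectively,
    $$R(au)\equiv\lambda\, aR(u),\qquad R'R''(au)\equiv\lambda^2 aR'R''(u).$$
    Since the brackets span $\cP$, the identity (\ref{njac}) expresses every $R$ as a linear combination of products $R'R''$. Hence $R(au)\equiv\lambda^2aR(u)\equiv\lambda R(au)$, and $R(au)\in\cI$ because $\lambda\neq1$. It follows that all the terms on the right side of (\ref{nleib}) lie in $\cI$ when the multiplier is taken in $\cI$. As $\lambda\neq0$, we obtain $\cI\cP=\cI\{\cP,\dots,\cP\}\subset\cI$.

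    The subspace $\{\cP,\dots,\cP\}$ is a non-zero ideal by (\ref{nleib}), so the second claim follows from the first as in Theorem~\ref{main}.
\end{proof}

\begin{remark}
    For $n=2$ and $\lambda=\delta^{-1}$, Theorem \ref{nary} gives the result of Abdelwahab, Kaygorodov and Sartayev on simple transposed $\delta$-Poisson algebras with $\delta\neq0,1$ \cite[Theorem 34]{aks}. For $\lambda=n$, it gives Mashurov's simplicity criterion for transposed Poisson $n$-Lie algebras \cite[Section 4]{mash}. That criterion is stated in characteristic zero, and the proof above works whenever $n(n-1)\neq0$ in $\F$.
\end{remark}

\end{document}
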